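\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Localization of excited random walks in random environment]{Localization and limit laws for excited random walks in a recurrent random environment}
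\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Sinai's random walk with a finite stack of cookies on every site, each cookie adding a drift to the right. With no assumption on the tail of the stack height, we show that the walk stays within bounded distance of a site determined by the environment if and only if it is recurrent. A transient walk is still trapped, but the environment no longer determines the trap, and the position divided by a slowly varying sequence is asymptotically exponential. For cookies of strength 1 whose number exceeds $k$ with probability about $c/(\log k)^2$ we find the limit laws for all $c$. The Kesten--Golosov law is replaced by an explicit asymmetric family, and beyond a critical value of $c$ the exponent $2$ in Sinai's scale $(\log n)^2$ varies continuously with $c$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{B14} Bauernschubert put cookies of strength 1 on a recurrent random walk in random environment on $\Z$. She gave conditions on their number under which the walk remains recurrent or becomes transient. For the walk without cookies much more than recurrence is known. Sinai \cite{Sinai} proved that the position at time $n$ is of order $(\log n)^2$ and that, on this scale, it is determined by the environment. Golosov \cite{Go84} showed that the walker is even within bounded distance of a site that depends on the environment only. Kesten \cite{Kesten} and Golosov \cite{Go86} computed the limit law.

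This article determines what becomes of these theorems when cookies are added. We describe the walk first, and then the branching processes on which the proofs rest.

\subsection{Excited random walk in random environment}
An environment is an array $\omega=(\omega(x,i))_{x\in\Z,i\ge1}$ of numbers in $[0,1]$, drawn from a law $\mathbb P$. Given $\omega$, the walk $(S_n)_{n\ge0}$ starts at $0$. On its $i$-th visit to $x$ it steps to $x+1$ with probability $\omega(x,i)$, and otherwise to $x-1$. We write $P_{0,\omega}$ for its quenched law and $P_0=\mathbb E[P_{0,\omega}[\cdot]]$ for its annealed law. The following is assumed throughout.

\begin{assumption}\label{A}
The stacks $(\omega(x,i))_{i\ge1}$, $x\in\Z$, are i.i.d.\ and have these properties.
\begin{itemize}
\item[A.1] Almost surely $\omega(x,i)$ is nonincreasing in $i$, and there are $M_x\in\N_0$ and $p_x$ with $\omega(x,i)=p_x$ for all $i>M_x$. Moreover $\mathbb P[\omega(0,1)<1]>0$.
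\item[A.2] There is $\kappa>0$ with $\kappa\le p_x\le1-\kappa$ a.s. For $\rho_x:=(1-p_x)/p_x$ we have $\mathbb E[\log\rho_0]=0$ and $\sigma^2:=\mathbb E[(\log\rho_0)^2]>0$.
\end{itemize}
\end{assumption}

We take $M_x$ minimal and call it the number of cookies at $x$. Nothing is assumed about its tail or its dependence on $p_x$. Condition A.2 is Sinai's. By Lemma \ref{lem:dich}, either the walk a.s.\ visits every site infinitely often (it is \emph{recurrent}), or $S_n\to+\infty$ a.s.\ (it is \emph{transient}).

We identify the edge $\{x,x+1\}$ with $x$, and let $\beta_n$ be the first edge to be crossed $n$ times from left to right. The letter $\mathcal E$ stands for an exponential random variable of mean $1$.

\begin{theorem}\label{th:main}
Let Assumption \ref{A} hold. Under $P_0$ the following is true.
\begin{itemize}
\item[(i)] The sequence $(S_n-\beta_n)_{n\ge1}$ is tight.
\item[(ii)] If the walk is recurrent, there are sites $b_n=b_n(\omega)$, depending only on the environment, such that $(S_n-b_n)_{n\ge1}$ is tight.
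\item[(iii)] If the walk is transient, there is a slowly varying sequence $t_n\uparrow\infty$ such that $S_n/t_n\Rightarrow\mathcal E$. Furthermore there is $\delta>0$ such that, for every choice of $b_n=b_n(\omega)$,
\[
\liminf_{n\to\infty}P_0\big[|S_n-b_n|>\delta t_n\big]\ge\delta .
\]
\end{itemize}
\end{theorem}

Thus localization at a site determined by the environment is equivalent to recurrence. It holds in Golosov's strong form, or it fails even in Sinai's weak form.

To identify the scale and the limit law we return to the cookies of \cite{B14}.

\begin{assumption}\label{B}
We have $\omega(x,i)=1$ for $i\le M_x$, and for some $\epsilon\in(0,1)$
\[
\mathbb P[\log M_0>t]=c\,t^{-\lambda}+O(t^{-\lambda-\epsilon})\qquad(t\to\infty),
\]
where either $\lambda=2$ and $c\ge0$, or $0<\lambda<2$ and $c>0$.
\end{assumption}

For $\lambda=2$ put
\[
\gamma:=\frac{1+\sqrt{1+8c/\sigma^2}}2,\qquad Q(p):=\frac{p(p-1)}2-\frac c{\sigma^2}=\frac{(p-\gamma)(p+\gamma-1)}2 .
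\]
If $c<\sigma^2$, that is $1\le\gamma<2$, define for $s,v\ge0$
\[
e_s(v):=\sum_{j\ge0}\frac{s^jv^{2j}}{\prod_{i=1}^jQ(2i)},\qquad
f_s(v):=\sum_{j\ge0}\frac{s^jv^{\gamma+2j}}{\prod_{i=1}^jQ(\gamma+2i)},
\]
and for $s>0$
\begin{equation}\label{eq:Lpm}
L_+(s):=\frac{Q(2)}{2s}\Big(\gamma-f_s'(1)+\frac{f_s(1)e_s'(1)}{e_s(1)}\Big),\qquad
L_-(s):=\frac{\gamma Q(2)}{2s}\Big(1-\frac{\gamma}{f_s'(1)}\Big).
\end{equation}

\begin{theorem}\label{th:laws}
Let Assumptions \ref{A} and \ref{B} hold. The walk is recurrent exactly in cases (i) and (ii) below, and under $P_0$ we have as $n\to\infty$:
\begin{itemize}
\item[(i)] If $\lambda=2$ and $c<\sigma^2$, then $\sigma^2S_n/(\log n)^2\Rightarrow\Lambda$, where
\[
E[e^{-s\Lambda};\Lambda\ge0]=L_+(s),\qquad E[e^{-s|\Lambda|};\Lambda<0]=L_-(s).
\]
In particular $P[\Lambda<0]=(4-\gamma^2)(1+\gamma)/(8\gamma+4)$.
\item[(ii)] If $\lambda=2$ and $c=\sigma^2$, then $\dfrac{3\sigma^2S_n}{2(\log n)^2\log\log n}\Rightarrow\mathcal E$.
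\item[(iii)] If $\lambda=2$ and $c>\sigma^2$, then $S_n/(\log n)^\gamma\Rightarrow C_*\mathcal E$ for some $C_*\in(0,\infty)$.
\item[(iv)] If $\lambda<2$, then $\dfrac{\log S_n}{(\log n)^{1-\lambda/2}}\to\dfrac{2\sqrt{2c}}{(2-\lambda)\sigma}$ in probability.
\end{itemize}
\end{theorem}

\begin{remark}
For $c=0$ we have $e_s(v)=\cosh(v\sqrt{2s})$ and $f_s'=e_s$. Then $L_\pm(s)=(1-1/\cosh\sqrt{2s})/(2s)$, and $\Lambda$ has the Kesten--Golosov law.
\end{remark}

These results should be compared with \cite{B14}. There, for cookies of strength 1, recurrence is shown if $\mathbb E[(\log_+M_0)^{2+\eta}]<\infty$ for some $\eta>0$, and transience if $\liminf_{t}t^\lambda\,\mathbb P[\log M_0>t]>0$ for some $\lambda<2$. That paper needs only moments of $\log\rho_0$, whereas we assume ellipticity. A left-transient underlying walk is treated in \cite{B13,Z18}, and \cite{B15} shows that for cookies of strength 1 the speed in our situation is zero. We know of no earlier limit law or localization result for the model. For Sinai's walk itself see also \cite{GPS,Devulder}, and for Markovian perturbations of it see \cite{MW}. Excited random walks were introduced in \cite{BW} and \cite{Z05}, and are surveyed in \cite{KZ}.

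We count edge crossings by branching processes, as in \cite{KKS,BS,B14}. Recovering the position of a self-interacting walk from these counts is an idea of T\'oth \cite{Toth}. Describing a favourite edge by branching processes that stay below a given level goes back to \cite{TW}.

\subsection{Branching processes in random environment with migration}
Given $\omega$, attach to each site $x$ a sequence of independent coins, the $i$-th of which is a success with probability $\omega(x,i)$. For $j\in\N$ let $A_x(j)$ be the number of successes before the $j$-th failure, and $B_x(j)$ the number of failures before the $j$-th success. Put $A_x(0)=B_x(0)=0$. A second family of coins, independent of the first given $\omega$, defines $B_x'$. Set $\tilde B_x:=\max(B_x,B_x')$.

\begin{definition}
Let $y\in\N_0\cup\{\infty\}$ and $\iota_k:=\one_{k\le y}$. The \emph{forward}, \emph{backward} and \emph{maximal} processes with $y$ steps of immigration are given, respectively, by
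\[
Z_k=A_k(Z_{k-1}+\iota_k),\qquad Z_k=\iota_k+B_k(Z_{k-1}),\qquad Z_k=\iota_k+\tilde B_k(Z_{k-1}).
\]
The annealed law of any of them, started at $z$, is denoted by $\bP^y_z$. The backward process with $y=\infty$ is called $Y$, and its law is $\bP_z$. For $m\ge2$ let
\[
T=T_m:=\inf\{k\ge1:Z_k\ge m\},\qquad t_m:=\bE_1[T_m].
\]
\end{definition}

The process $Y$ is an irreducible aperiodic Markov chain on $\N$. For cookies of strength 1 it is a critical branching process in random environment with $M_k$ emigrants and one immigrant in generation $k$. We shall see that the walk is transient if and only if $Y$ is positive recurrent. The source of the dichotomy in Theorem \ref{th:main} is the following.

\begin{theorem}\label{th:two}
Let $Y,Y'$ start at $1$ and be built from the two families of coins. Let $T,T'$ be the times at which they reach $[m,\infty)$, and let $m\to\infty$.
\begin{itemize}
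\item[(i)] If $Y$ is not positive recurrent, then $\bE|T-T'|=o(t_m)$.
\item[(ii)] If $Y$ is positive recurrent, then $T/t_m\Rightarrow\mathcal E$ and $\liminf\bE|T-T'|/t_m>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:tm}
Under Assumption \ref{B}, $Y$ is positive recurrent if and only if $\lambda<2$ or $c>\sigma^2$. With $h=\log m$, in the four cases of Theorem \ref{th:laws} we have, respectively,
\[
t_m\sim\frac{h^2}{\sigma^2-c},\qquad t_m\sim\frac{2h^2\log h}{3\sigma^2},\qquad t_m\sim C_*h^\gamma,\qquad \log t_m\sim\frac{2\sqrt{2c}}{(2-\lambda)\sigma}h^{1-\lambda/2}.
\]
\end{theorem}

Recurrence of critical branching processes with immigration is studied in \cite{B14,IJ}, and that of the analogous random difference equation in \cite{AI}. (The threshold stated in the preprint \cite{AI} corresponds to $c=\sigma^2/2$ rather than to the value $\sigma^2$ found here. We use no result of that paper.)

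Section \ref{sec:BP} contains the proofs of Theorems \ref{th:two} and \ref{th:tm} and some related estimates. In Section \ref{sec:ERW} we pass to the walk, prove Theorems \ref{th:main} and \ref{th:laws}, and give an example.

\section{Branching processes in a random environment with migration}\label{sec:BP}

The constant $C$ may change from line to line. It never depends on $m$, $y$ or the starting point. We write $B=B_0$ and $\tilde B=\tilde B_0$, and $E_\omega$ for expectation given $\omega$. All three processes are pathwise nondecreasing in the starting point and in $y$. Hence
\[
\varphi_y(z):=\bP_z^y[T=\infty]
\]
is nonincreasing in $z$ and in $y$.

\subsection{Basic estimates}

\begin{lemma}\label{lem:var}
Given $\omega$, there is a convex function $g$ on $[0,\infty)$ with $0\le g(z)\le z/\kappa$ such that $E_\omega[(B(z)-g(z))^2]\le C(1+g(z))$ for all $z\in\N_0$. For cookies of strength 1, $g(z)=\rho_0(z-M_0)_+$.
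\end{lemma}

\begin{proof}
Let $F$ be the linear interpolation of $i\mapsto\sum_{j\le i}\omega(0,j)$. It is concave with slopes in $[\kappa,1]$. Put $g(z):=F^{-1}(z)-z$. The $z$-th success occurs at the stopping time $N=z+B(z)$. By optional stopping,
\[
E_\omega[(z-F(N))^2]=E_\omega\sum_{j\le N}\omega(0,j)(1-\omega(0,j))\le E_\omega[B(z)].
\]
Since $|B(z)-g(z)|\le|F(N)-z|/\kappa$, the second moment $v$ in question satisfies $v\le\kappa^{-2}(g(z)+\sqrt v)$. This gives the bound.
\end{proof}

Put $V_k:=\sum_{i=1}^k\log\rho_i$. By the strong law of large numbers, $B(z)/z\to\rho_0$ and $A_0(z)/z\to1/\rho_0$ a.s. Hence for fixed $L$, as $Z_0=z\to\infty$,
\begin{equation}\label{eq:LLN}
(\log(Z_k/z))_{k\le L}\to(\pm V_k)_{k\le L}\quad\text{in probability, uniformly in }y .
\end{equation}
The minus sign belongs to the forward process. The random walk $V$ oscillates, and its ladder epochs have infinite mean \cite[XII.2]{Feller}.

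\begin{lemma}\label{lem:updown}
For every $\delta>0$ there is $C$ such that, for all three processes and all integers $1\le w<z$, each of the following events has probability at least $C^{-1}(w/z)^\delta$.
\begin{itemize}
\item[(a)] Started in $[w,\infty)$, the process reaches $[z,\infty)$ within $C\log(2z/w)$ steps.
\item[(b)] Started in $[0,z]$, it is in $[0,w]$ at some time $1\le k\le C\log(2z/w)$, and $Z_1,\dots,Z_k<z$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:LLN} there are $L$ and $z_1$ such that, with $D:=2\kappa^{-L}$, the following holds from any state $v\ge z_1$. With probability at least $2^{-\delta}$ the process exceeds $2v$ within $L$ steps. With probability at least $2^{-\delta}$ it falls below $v/2$ within $L$ steps without exceeding $Dv$. With probability at least $C^{-1}$ it falls below $v/D$ in a bounded number of steps, during which it stays below $v$. Moreover, from $[1,z_1]$ it jumps above $z_1$, and from $[0,z_1]$ it jumps into $[0,1]$, with probability at least $C^{-1}$.

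For (a), jump above $z_1$ if necessary and then double repeatedly. For (b), first fall below $z/D$, then halve repeatedly, and jump into $[0,1]$ if $[0,z_1]$ is reached.
\end{proof}

Repeated attempts at (a), and one attempt at (b), show that for every $\delta>0$, $1\le w<m$ and $z\le m$,
\begin{gather}
\bE_z^y\big[\#\{0\le k<T:Z_k\ge w\}\big]\le C(m/w)^\delta,\label{eq:green}\\
\varphi_y(w)\le C(m/w)^\delta\varphi_y(z).\label{eq:harnack}
\end{gather}
By \eqref{eq:LLN} we also have, for $z\in\{m-1,m\}$ and any $y$,
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\limsup_{m\to\infty}\bP_z^y[T>R]=0 .
\end{equation}
Finally, the backward process with $y=0$ dies out a.s., because $E_\omega[Z_k]\le Z_0e^{V_k}$. So for this process
\begin{equation}\label{eq:ext}
\lim_{m\to\infty}\bP_z^0[T<\infty]=0\qquad\text{for fixed }z .
\end{equation}

\begin{lemma}\label{lem:occ}
Suppose that $Y$ is not positive recurrent and that $\Delta(z)\to0$ as $z\to\infty$. Then $\bE_z\sum_{k<T}|\Delta(Y_k)|=o(\bE_zT)$ as $m\to\infty$, uniformly in $1\le z\le m$.
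\end{lemma}

\begin{proof}
It suffices to treat $\Delta=\one_{[1,K]}$. Given $\eta>0$, choose $N$ such that, from any state in $[1,K]$, the mean number of visits to $[1,K]$ in $N$ steps is at most $\eta N$. Cover all visits by disjoint blocks of $N$ steps, each starting at the first visit not yet covered. Let $\nu$ be the mean number of blocks started before $T$. The mean number of visits before $T$ is at most $\eta N\nu$. For large $m$, each such block ends before $T$ with conditional probability at least $1/2$. So $\bE_zT\ge N\nu/2$.
\end{proof}

\subsection{Two copies in the same environment}

The \emph{capped} process is the chain $z\mapsto\min(m,1+B(z))$ on $\{1,\dots,m\}$. Let $\pi$ be its stationary law and $\hat t_m$ the mean time it needs to go from $m$ to $1$. Let $\vartheta:=\inf\{k\ge1:Y_k=1\}$ and $q_m:=\bP_1[T<\vartheta]$. Wald's identity gives
\begin{equation}\label{eq:wald}
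t_m=\bE_1[\vartheta\wedge T]/q_m .
\end{equation}
By monotonicity, $a(j):=\bP_1[T>j]$ satisfies $a(i+j)\le a(i)a(j)$. Hence
\begin{equation}\label{eq:exptail}
\bP_1\big[T>j\lceil2t_m\rceil\big]\le2^{-j},\qquad j\in\N .
\end{equation}

\begin{proposition}\label{prop:exp}
Suppose that $\hat t_m=o(t_m)$, which is the case if $Y$ is positive recurrent. Then $T/t_m\Rightarrow\mathcal E$ under $\bP_1$. Moreover there are integers $k_m=o(t_m)$ such that, with probability tending to $1$, the stationary capped process visits $1$ during $[1,k_m]$ and avoids $m$ during $[0,k_m]$.
\end{proposition}

\begin{proof}
If $Y$ is positive recurrent, then by \eqref{eq:wald}, monotonicity and dominated convergence,
\[
\hat t_m/t_m\le q_m\hat t_m\le\bE_1[\vartheta;T<\vartheta]\to0 .
\]

Now choose $k=k_m$ with $1+\hat t_m\ll k\ll t_m$. From any state the capped process visits $1$ during $[1,k]$ with probability $1-o(1)$. The strong Markov property at the first visit to $1$ after time $i$ gives
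\[
\big(a(i+k)-o(1)\big)a(j)\le a(i+j)\le a(i)a(j)
\]
uniformly in $i,j$. So every subsequential limit law of $T/t_m$ has a multiplicative survival function. By \eqref{eq:exptail} it has mean $1$, and therefore it is the law of $\mathcal E$.

In particular $a(2k)\to1$. The capped process visits $1$ during $[1,k]$ with high probability, and then avoids $m$ for $2k$ steps. So it avoids $m$ during $[k,2k]$, and stationarity yields the last claim.
\end{proof}

When $Y$ is not positive recurrent we show that the maximal process is hardly larger than the backward process. We have no estimate for the local regularity of hitting probabilities, so we average them over dilations. Convexity of $g$ makes this average compatible with the dynamics. For a function $f$ on $\N_0$ and $v\ge0$ put
\[
\bar f(v):=\int_1^2f(\lceil av\rceil)\,da .
\]
Let $\Delta(z):=\bE[(1+\tilde B(z))^{-1/8}]$. This function decreases to $0$ as $z\to\infty$.

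\begin{lemma}\label{lem:smooth}
If $f$ is nondecreasing and $0\le f(z)\le K(1+z)^{1/8}$, then for all $z\in\N_0$
\[
\bE\big[\bar f(1+\tilde B(z))\big]\le\int_1^2\bE\big[f(B(\lceil az\rceil))\big]\,da+CK\Delta(z).
\]
\end{lemma}

\begin{proof}
Condition on $\omega$ and write $g=g(z)$. By Lemma \ref{lem:var} and Jensen's inequality,
\[
(1+g)^{-1/8}\le CE_\omega[(1+\tilde B(z))^{-1/8}].
\]
So it suffices to prove the conditional inequality with error $CK(1+g)^{-1/8}$. If $g\le16$, the left side is at most $CK$ and we are done.

Let $g>16$ and $g_-:=g-g^{3/4}\ge g/2$. From $\bar f(v)=v^{-1}\int_v^{2v}f(\lceil u\rceil)\,du$ we get $0\le\bar f'(v)\le CKv^{-7/8}$ for a.e.\ $v\ge1$. Therefore
\[
E_\omega\bar f(1+\tilde B(z))\le\bar f(g_-)+CKg^{-7/8}E_\omega(1+\tilde B(z)-g_-)_+\le\bar f(g_-)+CKg^{-1/8}.
\]
For $a\in[1,2]$, convexity and $g(0)=0$ give $g(\lceil az\rceil)\ge ag$. By Chebyshev's inequality, $B(\lceil az\rceil)<ag_-$ has conditional probability at most $Cg^{-1/2}$. Hence
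\[
E_\omega f(B(\lceil az\rceil))\ge f(\lceil ag_-\rceil)-CKg^{-3/8}.
\]
Integrating over $a$ completes the proof.
\end{proof}

For the backward process and $0\le z<m$ define
\[
\chi(z):=\varphi_0(z),\qquad G(z):=\sum_{y\ge0}\varphi_y(z)=\bE_z\sum_{k<T}\chi(Y_k),\qquad t(z):=\bE_zT .
\]
Set all three functions equal to $0$ for $z\ge m$. They are nonincreasing, and $G\le t$. A tilde marks the corresponding quantity for the maximal process, which is smaller.

\begin{proposition}\label{prop:null}
Suppose that $Y$ is not positive recurrent. As $m\to\infty$, uniformly in $1\le w<m$,
\begin{equation}\label{eq:null1}
\begin{gathered}
\chi(2w)\le(1+o(1))\tilde\chi(w),\\
G(2w)\le\tilde G(w)+o(t(w)),\qquad t(2w)\le\tilde t(w)+o(t(w)).
\end{gathered}
\end{equation}
Furthermore, for every $\eta>0$ there are $a>0$ and $z_1$ such that, for large $m$ and $z_1\le w\le am$,
\begin{equation}\label{eq:null2}
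\chi(w)-\tilde\chi(w)\le\eta\chi(w),\qquad G(w)-\tilde G(w)\le\eta\,t(w).
\end{equation}
\end{proposition}

\begin{proof}
The function $\psi:=1-\chi$ satisfies $\bE\psi(B(z))\le\psi(z)$ for all $z$. By optional stopping and Lemma \ref{lem:updown}(a), $\psi(z)\le C\psi(1)(1+z)^{1/8}$. So Lemma \ref{lem:smooth} gives
\[
\bE\bar\psi(\tilde B(z))\le\bar\psi(z)+C\psi(1)\Delta(z).
\]
Run the maximal process without immigration from $w$ until the time $\zeta$ at which it enters $\{0\}\cup[m,\infty)$. As $\bar\psi=1$ on $[m,\infty)$, we obtain
\begin{equation}\label{eq:psi}
1-\tilde\chi(w)\le\bar\psi(w)+C\psi(1)\,\bE_w^0\sum_{k=1}^\zeta(1+Z_k)^{-1/8}.
\end{equation}

We claim that the last expectation is at most $C\tilde\chi(w)$. By Lemma \ref{lem:updown}(b), a visit to $[2^j,2^{j+1})$ before $\zeta$ is followed within $C(1+j)$ steps by extinction before $T$, with probability at least $C^{-1}2^{-j/32}$. Extinction happens at most once, so the mean number of such visits is at most $C(1+j)2^{j/32}\tilde\chi(w)$. Summing over $j$ bounds the terms with $k<\zeta$. The term $k=\zeta$ contributes at most $\tilde\chi(w)+m^{-1/8}$, and $\tilde\chi(w)\ge C^{-1}m^{-1/32}$ by the same lemma. This proves the claim. Since $\psi(1)\to0$ by \eqref{eq:ext}, inequality \eqref{eq:psi} yields
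\begin{equation}\label{eq:chi}
\chi(2w)\le\bar\chi(w)\le(1+o(1))\tilde\chi(w).
\end{equation}

Next let $f:=G(0)-G$. It is nondecreasing, $f(0)=0$ and $f(1)=1$. For all $z$,
\[
\bE f(B(z))\le\bE f(1+B(z))\le f(z)+\chi(z).
\]
Thus $f(Y_k)-k$ is a supermartingale. By Lemma \ref{lem:updown}(a), $f(z)\le C(1+z)^{1/8}$ with $C$ independent of $m$. Now Lemma \ref{lem:smooth} gives
\[
\bar G(z)\le\bE\bar G(1+\tilde B(z))+\bar\chi(z)+C\Delta(z).
\]
Run the maximal process with $y=\infty$ from $w$ until it reaches $[m,\infty)$, where $\bar G$ vanishes. It dominates $Y$, and $\Delta$ is nonincreasing. With \eqref{eq:chi} we get
\[
G(2w)\le\bar G(w)\le(1+o(1))\tilde G(w)+C\,\bE_w\sum_{k<T}\Delta(Y_k).
\]
Lemma \ref{lem:occ} gives the second bound in \eqref{eq:null1}. The same argument, with $t$ and the constant $1$ in place of $G$ and $\chi$, gives the third bound. It also shows that $t(1)-t(2)\le C$.

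Finally, by \eqref{eq:LLN} we can choose $z_1$ and $a<1/2$ such that, for $z_1\le w\le am$ and all $y$, the backward process started at $2w$ enters $[0,w]$ before $T$ with probability at least $1-\eta/2$. Then $\varphi_y(2w)\ge(1-\eta/2)\varphi_y(w)$ for all $y$, and \eqref{eq:null2} follows from \eqref{eq:null1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
(i) The maximal process dominates both $Y$ and $Y'$. Hence
\[
\bE|T-T'|=2\big(t(1)-\bE[T\wedge T']\big)\le2\big(t(1)-\tilde t(1)\big).
\]
This is $o(t_m)$ by \eqref{eq:null1} and $t(1)-t(2)\le C$.

(ii) The convergence is Proposition \ref{prop:exp}. The process $D_k:=t(Y_k')-t(Y_k)$, stopped at $T\wedge T'$, is a bounded martingale, and $\bE|D_{T\wedge T'}|=\bE|T-T'|$. The submartingale $|D_k|$ vanishes whenever $Y_k=Y_k'=1$. At such a time its conditional increment is
\[
\bE|D_1|\ge\bE\big[\one_{Y_1'=1}\,(t(1)-t(Y_1))\big]\ge\kappa\,\bE\big[t(1)-t(Y_1)\big]=\kappa .
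\]
Here we used that, given $\omega$, the event $\{Y_1'=1\}$ has probability at least $\kappa$ and is independent of $Y_1$. Consequently
\[
\bE|T-T'|\ge\kappa\sum_{k\ge0}\bP\big[k<T\wedge T',\ Y_k=Y_k'=1\big].
\]
By positive recurrence there is $K$ with $\bP_1[Y_k>K]\le1/8$ for all $k$. There is also $u>0$ with $\bP_1[T\le ut_m]\le1/8$ for large $m$. For $k\le ut_m$ we then have $k<T\wedge T'$ and $Y_k,Y_k'\le K$ with probability at least $1/2$. On this event the next state is $(1,1)$ with probability at least $\kappa^{2K}$. So the sum is at least $\kappa^{2K}ut_m/2$.
\end{proof}

\subsection{Cookies of strength 1}

In this subsection Assumption \ref{B} holds, and only the backward process appears. We use Lyapunov functions in the manner of Lamperti \cite{Lamperti}. Write $h=\log m$, $x=\log z$, $\xi_k=\log(Z_k\vee1)$, and, with or without immigration,
\[
\cA\Phi(z):=\bE_z[\Phi(\xi_1)]-\Phi(x).
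\]
By Lemma \ref{lem:var} and \eqref{eq:green}, for $z\le m$ and $v\ge3/\kappa$,
\begin{equation}\label{eq:over}
\bP_z^y[Z_1>vm]\le Cv^{-2}m^{-1},\qquad \bP_z^y[T<\infty,\,Z_T>vm]\le Cv^{-2}m^{-3/4}.
\end{equation}
Thus, in all expectations below, the overshoot $\xi_T-h$ may be treated as bounded, at the price of an error $O(m^{-1/2})$. For $\lambda=2$ define
\[
\cL\Phi(x):=\frac12\Phi''(x)+\frac{c}{\sigma^2x^2}\big(\Phi(0)-\Phi(x)\big).
\]
Then $\cL x^p=Q(p)x^{p-2}$ for $p>0$. If $c<\sigma^2$, it follows that $\cL e_s=se_s$ and $\cL f_s=sf_s$.

\begin{lemma}\label{lem:gen}
\begin{itemize}
\item[(a)] Let $\lambda=2$ and $p>0$. Suppose that $|\Phi(v)-\Phi(0)|\le K(1+v)^p$ for $v\ge0$, and $|\Phi^{(j)}(v)|\le Kv^{p-j}$ for $v\ge1$ and $j=1,2,3$. Then $|\cA\Phi|\le CK$ on any fixed bounded set, and as $z\to\infty$
\[
\cA\Phi(z)=\sigma^2\cL\Phi(x)+O(Kx^{p-2-\epsilon}),
\]
with a constant that depends on $\Phi$ only through $p$.
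\item[(b)] Let $\lambda<2$, $\alpha:=1-\lambda/2$ and $\Phi(x)=\exp(ax^\alpha)$ with $a>0$. Then
\[
\cA\Phi(z)=\big(\sigma^2a^2\alpha^2/2-c+o(1)\big)x^{-\lambda}\Phi(x).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $M=M_1$ and $\rho=\rho_1$. On $\{M\ge z\}$ we have $\xi_1=0$, and this event has probability $cx^{-\lambda}+O(x^{-\lambda-\epsilon})$. The event $\{zx^{-4}<M<z\}$ has probability $O(x^{-\lambda-\epsilon})$. On $\{M\le zx^{-4}\}$, Lemma \ref{lem:var} gives $\xi_1=x+\log\rho+O(x^{-4})$ outside an event of probability $O(z^{-1/2})$. Values $\xi_1>x+C$ are negligible by the first bound in \eqref{eq:over} with $m=z$. Hence
\[
\bE_z\Phi(\xi_1)=\mathbb E\,\Phi(x+\log\rho)+cx^{-\lambda}\big(\Phi(0)-\Phi(x)\big)+\mathrm{Err},
\]
where, apart from the negligible term,
\[
|\mathrm{Err}|\le Cx^{-\lambda}\sup_{|v-x|\le C}|\Phi'(v)|+Cx^{-\lambda-\epsilon}\sup_{v\le x+C}|\Phi(v)-\Phi(0)| .
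\]
As $\log\rho$ is bounded and centred, Taylor's formula gives both expansions. The bound on bounded sets is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tm}]
We first estimate $q_m$. Let $q(z):=\bP_z[T<\vartheta]$ for $z<m$, and $q(z):=1$ for $z\ge m$. Let $\Phi$ be one of the functions $x^\gamma\pm x^{\gamma-\epsilon/2}$ if $\lambda=2$, and $\exp(ax^\alpha)$ if $\lambda<2$. In each case $\Phi(h+C)\sim\Phi(h)$.

Suppose that $\cA\Phi\le0$ on $(K,\infty)$. By optional stopping, the probability of reaching $[m,\infty)$ from $z$ before the next visit to $[1,K]$ is at most $(\Phi(x)+C)/\Phi(h)$. The number of visits to $[1,K]$ before $\vartheta$ has bounded mean. Hence
\[
q(z)\le(\Phi(x)+C)/\Phi(h).
\]
If instead $\cA\Phi\ge0$ on $(K,\infty)$, then optional stopping and \eqref{eq:over} give, for fixed $z$,
\[
\liminf_{m\to\infty}\Phi(h)q(z)\ge\Phi(x)-C .
\]
In this case $q_m\ge C^{-1}/\Phi(h)$, by irreducibility.

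Let $\lambda<2$ and $a_*:=\sqrt{2c}/(\sigma\alpha)$. By Lemma \ref{lem:gen}(b), the upper bound applies for $a<a_*$ and the lower bound for $a>a_*$. So $\log q_m\sim-a_*h^\alpha$. For $a<a_*$ we even have $\cA\Phi\to-\infty$. Thus $Y$ is positive recurrent by Foster's criterion, and \eqref{eq:wald} gives the claim.

Let $\lambda=2$. As $Q(\gamma)=0>Q(\gamma-\epsilon/2)$, the upper bound applies to $\Phi_+=x^\gamma+x^{\gamma-\epsilon/2}$ and the lower bound to $\Phi_-=x^\gamma-x^{\gamma-\epsilon/2}$. So $h^\gamma q_m$ is bounded away from $0$ and $\infty$. For $w<m$ we have $q_m=\bE_1[q(Y_{T_w});T_w<\vartheta]$. Therefore all limit points of $h^\gamma q_m$ lie between
\[
\bE_1\big[\Phi_-(\xi_{T_w})-C;\,T_w<\vartheta\big]\quad\text{and}\quad\bE_1\big[\Phi_+(\xi_{T_w})+C;\,T_w<\vartheta\big].
\]
The ratio of these numbers tends to $1$ as $w\to\infty$. Hence $h^\gamma q_m$ has a limit in $(0,\infty)$.

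If $c>\sigma^2$, then $\cA x^2\to\sigma^2-c<0$. So $Y$ is positive recurrent, and $t_m\sim C_*h^\gamma$ by \eqref{eq:wald}.

If $c<\sigma^2$ take $\Phi=x^2$, and if $c=\sigma^2$ take $\Phi=x^2\log x$. By Lemma \ref{lem:gen}(a), used with $p=2+\epsilon/2$ in the second case, $\cA\Phi$ is bounded and tends to $\sigma^2-c$ or $3\sigma^2/2$, respectively. Dynkin's formula gives
\[
\Phi(h)\sim\bE_1\Phi(\xi_T)=\bE_1\sum_{k<T}\cA\Phi(Y_k)\le Ct_m .
\]
Thus $\bE_1\vartheta\ge q_mt_m\ge C^{-1}\Phi(h)h^{-\gamma}\to\infty$, and $Y$ is not positive recurrent. Applying Lemma \ref{lem:occ} to the last sum yields the stated asymptotics.
\end{proof}

\begin{remark}\label{rem:crit}
Proposition \ref{prop:exp} also applies if $\lambda=2$ and $c=\sigma^2$. Indeed, for $\Phi=x$ and suitable $K$ we have $\cA\Phi\le-c/(2h)$ on $(K,m]$, and capping only lowers the drift. So the capped process enters $[1,K]$ in mean time at most $Ch^2$. From there it jumps to $1$ with probability at least $\kappa^K$. Hence $\hat t_m\le Ch^2=o(t_m)$.
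\end{remark}

The next result produces the transforms in \eqref{eq:Lpm}.

\begin{proposition}\label{prop:laplace}
Let $\lambda=2$, $c<\sigma^2$, $s>0$ and $\theta:=(1+s\sigma^2/h^2)^{-1}$. As $m\to\infty$:
\begin{itemize}
\item[(a)] $(\bE_mT)^{-1}\,\bE_m\sum_{k<T}\theta^k\chi(Y_k)\to L_+(s)$.
\item[(b)] Start the chain $z\mapsto\min(m,B(z))$ from $\pi$, and let $N$ be the last time at which it equals $m$, with $N=0$ if there is none. Then $\bE[\theta^N;N\ge1]\to L_-(s)$.
\end{itemize}
\end{proposition}

\begin{proof}
We allow $s=0$ in Steps 1 and 2. We use the identity
\begin{equation}\label{eq:disc}
\theta\,\bE_z\Phi(\xi_1)-\Phi(x)=\theta\big(\cA\Phi(z)-s\sigma^2h^{-2}\Phi(x)\big).
\end{equation}
All test functions of the variable $v=x/h$ are cut off smoothly beyond $v=2$. By \eqref{eq:tight}, the time $T$ is tight when the process starts at $m$, so $\theta^T\to1$ in probability.

\emph{Step 1: the process with immigration.} Let $F$ be a linear combination of $1$, $v^2$, $e_{s'}(v)$ and $f_{s'}(v)-v^\gamma$, for some $s'\ge0$, with $F(1)=0$. Apart from a constant, $F$ contains only powers $v^p$ with $p\ge2$. So $\Phi=h^2F(\cdot/h)$ satisfies the hypothesis of Lemma \ref{lem:gen}(a) with $p=2$ and $K$ independent of $h$. Also $\cL\Phi(x)=(\cL F)(x/h)$. Summing \eqref{eq:disc} up to $T$ and using Lemma \ref{lem:occ} for the errors, we get
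\[
\bE_m[\theta^T\Phi(\xi_T)]=\sigma^2\,\bE_m\sum_{k<T}\theta^k(\cL F-sF)(\xi_k/h)+o(\bE_mT).
\]
The left side equals $h(F'(1)o_m+o(1))$, where $o_m:=\bE_m[\xi_T-h]$. By \eqref{eq:LLN} and \eqref{eq:over}, $o_m$ is bounded away from $0$ and $\infty$. The choice $s=0$, $F=1-v^2$ gives $2ho_m\sim\sigma^2Q(2)\bE_mT$. Hence, in general,
\begin{equation}\label{eq:step1}
\frac1{\bE_mT}\,\bE_m\sum_{k<T}\theta^k(sF-\cL F)(\xi_k/h)\to-\frac{Q(2)}2F'(1).
\end{equation}

\emph{Step 2: the process without immigration.} Let $\Phi=h^\gamma f_s(\cdot/h)$. By Lemma \ref{lem:gen}(a) with $p=\gamma$, the expression \eqref{eq:disc} is $O(x^{\gamma-2-\epsilon})$, uniformly for $2\le z\le m$. Fix $K$ such that $\cA x^{\gamma-\epsilon}\le-C^{-1}x^{\gamma-2-\epsilon}$ for $z>K$. Let $H$ be the hitting time of $[0,K]$. For $K<z\le m$,
\[
\bE_z^0\sum_{k<T\wedge H}\xi_k^{\gamma-2-\epsilon}\le C\,\bE_z^0\big[x^{\gamma-\epsilon}-\xi_{T\wedge H}^{\gamma-\epsilon}\big]\le Ch^{\gamma-\epsilon}\,\bP_z^0[H<T].
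\]
By \eqref{eq:ext}, $\bP_z^0[H<T<\infty]=o(\bP_z^0[H<T])$. Summing \eqref{eq:disc} up to $T\wedge H$ and dividing by $h^\gamma$ therefore gives
\begin{equation}\label{eq:step2}
f_s(x/h)=\bE_z^0\big[\theta^Tf_s(\xi_T/h);T<\infty\big]+o\big(\bP_z^0[H<T]\big),
\end{equation}
uniformly in $K<z\le m$. Together with \eqref{eq:ext} for $z\le K$, this shows that
\begin{equation}\label{eq:hit}
\bE_z^0[\theta^T;T<\infty]=f_s(x/h)/f_s(1)+o(1)\qquad\text{uniformly in }1\le z\le m .
\end{equation}
For $s=0$ it reads $\chi(z)=1-(x/h)^\gamma+o(1)$.

Now take $z=m$ in \eqref{eq:step2} and expand $f_s$ around $1$. Put $p:=\bP_m^0[H<T]$ and $o_m':=\bE_m^0[\xi_T-h;T<\infty]$. Again $o_m'$ is bounded away from $0$ and $\infty$, and
\[
f_s(1)\big(1-\bE_m^0[\theta^T;T<\infty]\big)=\big(f_s'(1)o_m'+o(1)\big)/h+o(p).
\]
For $s=0$ the left side is $p+o(p)$, so $p=O(1/h)$. Dividing the formula for $s=0$ by the general one, we find
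\begin{equation}\label{eq:last}
\frac{\bP_m^0[T=\infty]}{1-\bE_m^0[\theta^T;T<\infty]}\to\frac{\gamma f_s(1)}{f_s'(1)} .
\end{equation}

\emph{Step 3.} Let $s>0$. The function
\[
F(v)=\frac1s\Big(1-v^\gamma+f_s(v)-\frac{f_s(1)}{e_s(1)}e_s(v)\Big)
\]
satisfies $F(1)=0$ and $sF-\cL F=1-v^\gamma$. So (a) follows from \eqref{eq:step1} and the approximation of $\chi$.

The function $F=(f_s(1)-1-f_s+v^\gamma)/s$ satisfies $F(1)=0$ and $-\cL F=f_s$. By the cycle formula for $\pi$ and \eqref{eq:step1} without discounting,
\[
\sum_z\pi(z)f_s\Big(\frac{\log z}h\Big)=\frac1{\bE_mT}\,\bE_m\sum_{k<T}f_s(\xi_k/h)\to\frac{Q(2)}{2s}\big(f_s'(1)-\gamma\big).
\]
By the strong Markov property, $\bE[\theta^N;N\ge1]$ is the product of $\sum_z\pi(z)\bE_z^0[\theta^T;T<\infty]$ and the left side of \eqref{eq:last}. Now (b) follows from \eqref{eq:hit}.
\end{proof}

\section{Excited random walk in random environment}\label{sec:ERW}

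We let the $i$-th coin at $x$ decide the step after the $i$-th visit to $x$, a success being a step to the right. We use the following monotonicity, which is Lemma 15 of \cite{Z05} and holds for all environments, see \cite[Section 3]{B14}. If the entries of $\omega$ are increased, then the hitting time of a site to the right of the starting point decreases stochastically. By reflection, the hitting time of a site to the left increases stochastically. Comparison with the walk without cookies gives $\limsup S_n=\infty$ a.s.

\subsection{Crossing numbers}

Let $u_x(t)$ and $d_x(t)$ be the numbers of steps from $x$ to the right and to the left up to time $t$. Then
\begin{equation}\label{eq:net}
u_{x-1}(t)-d_x(t)=\one_{S_t\ge x}-\one_{x\le0}.
\end{equation}
Let $J_x(j)$ be the time at which $u_x$ reaches $j\ge1$. Define the \emph{left} and \emph{right profiles} from $(x,j)$ by
\begin{align*}
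U_x^-&=j,&U^-_{y-1}&=\one_{y\ge1}+B_y(U^-_y)&&(y\le x),\\
U_x^+&=j-1,&U^+_y&=A_y(U^+_{y-1}+\one_{y\le0})&&(y>x).
\end{align*}
Suppose that $t=J_x(j)<\infty$. The last departure before $t$ from a site $y\le x$, if there was one, went to the right. From a site $y>x$ it went to the left. By \eqref{eq:net}, therefore,
\[
u_y(t)=U^-_y\quad(y<x),\qquad u_y(t)=U^+_y\quad(y>x).
\]
The left profile is a backward process with $x_+=\max(x,0)$ steps of immigration. The right profile is a forward process with $x_-=\max(-x,0)$ steps of immigration. They use disjoint sets of sites, so they are independent under $P_0$.

We have $A_y(i)<k$ if and only if $B_y(k)\ge i$, for $i\ge0$ and $k\ge1$. By downward induction on the site this gives, for $x<y$, the following duality.
\begin{equation}\label{eq:dual}
\begin{gathered}
\text{If the right profile from $(x,m)$ is less than $w$ at $y$,}\\
\text{then the left profile from $(y,w)$ is at least $m$ at $x$.}
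\end{gathered}
\end{equation}

\begin{lemma}\label{lem:dich}
If $Y$ is positive recurrent, the walk is transient. Otherwise it is recurrent.
\end{lemma}

\begin{proof}
Every site has infinitely many successes and failures. So if one site is visited infinitely often, then all are. The variable $u_0(J_N(1))$ has the law of $Y_N$ under $\bP_1$, and it increases to $u_0(\infty)$ as $N\to\infty$. If $Y$ is not positive recurrent, it follows that $u_0(\infty)=\infty$ a.s.

If $Y$ is positive recurrent, then $P_0[u_0(\infty)=1]>0$. For $x\ge0$, the variable $u_x(\infty)$ is a fixed function of the coins to the right of $x$. By the ergodic theorem, a.s.\ $u_x(\infty)=1$ for some $x$. Hence $S_n\to\infty$.
\end{proof}

Let $\tau_m:=\min_xJ_x(m)$, so that $\tau_m=J_{\beta_m}(m)$. There are infinitely many $x\ge0$ such that the first $m$ coins at $x$ are successes and the first $m$ coins at $x+1$ are failures. The walk crosses each such edge at least $m$ times to the right. In particular $\tau_m<\infty$.

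Let $\mathcal B_x^-$ be the event that the left profile from $(x,m)$ is less than $m$ at all sites $y<x$. Let $\mathcal B_x^+$ be the same event for the right profile and $y>x$. Clearly $\{\beta_m=x\}\subset\mathcal B_x^-\cap\mathcal B_x^+$. By \eqref{eq:dual}, the events on the right are disjoint for different $x$. Hence
\begin{equation}\label{eq:beta}
\{\beta_m=x\}=\mathcal B_x^-\cap\mathcal B_x^+\quad\text{a.s.}
\end{equation}

The probability $r:=P_0[\mathcal B_x^+]$ is the same for all $x\ge0$, and $l:=P_0[\mathcal B_x^-]$ is the same for all $x\le0$. Apply the preceding argument to the first among the edges $x\ge0$ to be crossed $m$ times, restricting the left profile to $[0,x)$. This gives the first formula in
\begin{equation}\label{eq:kac}
r\,\bE_mT=1,\qquad l\sum_{y\ge0}\bP_{m-1}^\infty[T>y]\le1\quad\text{(forward process)}.
\end{equation}
For the second, note that by \eqref{eq:dual} the events $\mathcal B_x^-\cap\{U^+_y<m\text{ for }x<y\le0\}$, $x\le0$, are disjoint.

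There is another description of $\beta_m$. Let $\hat Y_x$ be the value of $u_x$ at the time $\min_{y\ge x}J_y(m)$. Then
\begin{equation}\label{eq:cap}
\hat Y_{x-1}=\min\big(m,\one_{x\ge1}+B_x(\hat Y_x)\big),\qquad\beta_m=\min\{x:\hat Y_x=m\}.
\end{equation}
Indeed, at that time $u_{x-1}$ equals $\one_{x\ge1}+B_x(\hat Y_x)$. If this number is at least $m$, then the edge $x-1$ has reached $m$ earlier. For $x\ge0$, the variable $\hat Y_x$ is a fixed function of the coins to the right of $x$. Read from right to left, $\hat Y$ is therefore the stationary capped process down to site $0$. From there on it is the chain of Proposition \ref{prop:laplace}(b).

By Lemma \ref{lem:updown}(b), the latter chain dies out within $C\log m$ steps with probability at least $C^{-1}m^{-1/4}$, from any state. So
\begin{equation}\label{eq:neg}
P_0[\beta_m<-\sqrt m]\to0 .
\end{equation}

\subsection{Concentration at the favourite edge}

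\begin{proposition}\label{prop:conc}
\begin{itemize}
\item[(a)] We have $\displaystyle\lim_{R\to\infty}\limsup_{m\to\infty}\frac1mE_0\Big[\sum_{|x-\beta_m|>R}u_x(\tau_m)\Big]=0$.
\item[(b)] For each $m$, call a site bad if its stack and coins lie in a given set, and suppose that $P_0[0\text{ is bad}]\to0$. Then, for every $R$, the probability that some site within distance $R$ of $\beta_m$ is bad tends to $0$.
\end{itemize}
\end{proposition}

\begin{proof}
We treat both sides of $\beta_m$ at once. For the left side, use the backward process with $z_0:=m$, $y:=x_+$ and $\nu:=r$. For the right side, use the forward process with $z_0:=m-1$, $y:=x_-$ and $\nu:=l$. By \eqref{eq:beta}, given $\beta_m=x$, the profile on that side has the law $\bP_{z_0}^y[\,\cdot\mid T=\infty]$. If $y\ge1$, then $P_0[\beta_m=x]=\nu\varphi_y(z_0)$. By \eqref{eq:kac},
\begin{equation}\label{eq:nu}
\nu\sum_{y\ge0}\varphi_y(z_0)\le\nu\sum_{y\ge0}\bP^\infty[T>y]\le1 .
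\end{equation}
Here and in the rest of the proof we omit the starting point $z_0$ from $\bP$ and $\bE$.

(a) Let $\mu_y:=\bE^y[\sum_{k>R}Z_k/m;\,T=\infty]$. The Markov property at time $k$ and \eqref{eq:harnack} with $\delta=1/2$ give
\[
\mu_y\le C\sum_{k>R}\bE^y\big[(Z_k/m)^{1/2};T>k\big]\,\varphi_{(y-k)_+}(z_0).
\]
Using \eqref{eq:green} with $\delta=1/4$ on dyadic intervals, we have for every $j$
\[
\sum_{k>j}\bE^y\big[(Z_k/m)^{1/2};T>k\big]\le C\,\bP^y[T>j].
\]
Thus $\mu_0\le C\,\bP^0[T>R]\,\varphi_0(z_0)$. The sites $x$ with $y=0$ therefore contribute at most $C\,\bP^0[T>R]$ to the expectation in (a). For $y\ge1$, split the sum into $k\le y$ and $k>y$. Up to time $y$ the laws $\bP^y$ and $\bP^\infty$ agree, so
\[
\nu\sum_{y\ge1}\mu_y\le C\,\bP^\infty[T>R]\;\nu\sum_{y\ge0}\varphi_y(z_0)+C\varphi_0(z_0)\;\nu\sum_{y\ge1}\bP^\infty[T>y].
\]
By \eqref{eq:nu} and monotonicity this is at most $C\,\bP^0[T>R]$ as well. Now (a) follows from \eqref{eq:tight}.

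(b) Let $K$ be the first step of the process that uses a bad site. On $\{T>k\}$ we have $Z_k\le z_0$. By the Markov property, and monotonicity in the starting point and in $y$, for $j\ge1$ and $k\ge0$,
\[
\bP^y[K=k+j,\,T=\infty]\ge\bP^\infty[T\wedge K>k]\;\bP^y[K=j,\,T=\infty].
\]
Summing over $k$ gives
\[
\bP^y[K=j\mid T=\infty]\le\Big(\sum_{k\ge0}\bP^\infty[T\wedge K>k]\Big)^{-1}.
\]
By \eqref{eq:LLN}, the limit inferior of the $k$-th summand is at least $\mathbb P[\pm V_i<0\text{ for }1\le i\le k]$. These numbers add up to the mean of a ladder epoch, which is infinite. So the bound tends to $0$, uniformly in $y$.
\end{proof}

\begin{lemma}\label{lem:window}
Fix $R$. With probability tending to $1$ the following holds for all $x$ with $|x-\beta_m|\le R$. No cookie is left at $x$ at time $\tau_m$, and
\[
u_x(t)=(1+o(1))\,v_x\,u_{\beta_m}(t)\qquad\text{uniformly in }t\ge\tau_m,
\]
where $v_x\in[\kappa^R,\kappa^{-R}]$ does not depend on $t$.
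\end{lemma}

\begin{proof}
Call $x$ good if $M_x\le\sqrt m$ and if, for every $i\ge\sqrt m$, the proportion of successes among its first $i$ coins is within $\eta_m$ of $p_x$. If $\eta_m\to0$ slowly enough, a given site is good with probability tending to $1$. By Proposition \ref{prop:conc}(b) we may assume that all sites within distance $R+1$ of $\beta_m$ are good. At a good site, $d_x(t)/u_x(t)=(1+o(1))\rho_x$ as soon as $u_x(t)+d_x(t)\ge\sqrt m$. Starting from $u_{\beta_m}(t)\ge m$ and moving outwards with \eqref{eq:net} gives the claim.
\end{proof}

\subsection{Proofs of the main theorems}

To pass from the times $\tau_m$ to fixed times we use two standard inequalities. Let $X_j\in[0,1]$ be adapted, and let $x_j$ be the conditional mean of $X_j$ given the past. For $0<\eta<1$,
\begin{equation}\label{eq:leng}
\begin{gathered}
P\Big[\sum X_j\ge1\Big]\le\eta+P\Big[\sum x_j>\eta\Big],\\
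P\Big[\sum x_j>\eta\Big]\le\frac3\eta\,E\Big[1\wedge\sum X_j\Big].
\end{gathered}
\end{equation}
For the first, stop just before the partial sums of the $x_j$ exceed $\eta$. For the second, stop when the partial sums of the $X_j$ reach $1$.

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
By \eqref{eq:net}, the time spent outside $[\beta_N-R,\beta_N+R]$ before $\tau_N$ is at most
\[
2\sum_{|x-\beta_N|\ge R}u_x(\tau_N)+(\beta_N)_- .
\]
By Proposition \ref{prop:conc}(a) and \eqref{eq:neg}, this quantity divided by $N$ tends to $0$ in probability as $N\to\infty$ and then $R\to\infty$. In particular $\tau_N/N$ is tight. Given $\delta>0$, fix $a\in(0,1/3)$ such that $m:=\lfloor an\rfloor$ satisfies $P_0[\tau_{3m}\le n]\ge1-\delta$ for large $n$. Put $b:=\beta_m$.

Let $N\in\{3m,n,3n\}$. As $u_b(\tau_N)\ge m$, Proposition \ref{prop:conc}(a) shows that $b-\beta_N$ is tight. Taking $t=\tau_m$ in Lemma \ref{lem:window} shows that $v_x\le1+o(1)$ there. Taking $t=\tau_N$ and $x=\beta_N$ then gives $u_b(\tau_N)\ge0.9N$ with probability tending to $1$. Thus, with probability tending to $1$,
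\begin{equation}\label{eq:J}
J_b(2m)\le\tau_{3m}\qquad\text{and}\qquad J_b(2n+1)\le\tau_{3n}.
\end{equation}

For $j\ge m$, between the times $J_b(j)$ and $J_b(j+1)$ the walk makes a right excursion from $b+1$ to $b$, and then a left excursion from $b$ to $b+1$. Denote their durations by $\ell_j^+$ and $\ell_j^-$. An excursion that never starts has duration $0$. We claim that
\begin{equation}\label{eq:long}
\frac1n\sum_{j=m}^{2n}(\ell_j^\pm-D)_+\to0\quad\text{in probability as $n\to\infty$ and then $D\to\infty$.}
\end{equation}
Let $I:=[b-R,b+R]$. By \eqref{eq:J} and the first paragraph, the total time that these excursions spend outside $I$ is a small multiple of $n$ with high probability, if $R$ is large. By Lemma \ref{lem:window} we may assume that no cookie is left in $I$ at time $\tau_m$. Then, from any site of $I$, the current excursion ends within $R+1$ steps with probability at least $\kappa^{R+1}$. So the time an excursion spends in $I$ has an exponential tail that depends on $R$ and $\kappa$ only. This proves \eqref{eq:long}.

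Let $F_j^\pm(i)$ be the conditional probability of $\{\ell_j^\pm>i\}$, given $\omega$ and the walk up to the start of that excursion. Put $\Gamma_j^\pm:=\sum_{i=D}^nF_j^\pm(i)$. This is the conditional mean of $(\ell_j^\pm\wedge(n+1)-D)_+$. By \eqref{eq:long} and the second inequality in \eqref{eq:leng}, the average $n^{-1}\sum_{j=m}^{2n}\Gamma_j^\pm$ tends to $0$ in the same sense.

As cookies are eaten, the remaining environment decreases. So on $\{J_b(2n+1)<\infty\}$, and for $m\le j\le2n$, the numbers $F_j^+(i)$ are nonincreasing in $j$ and the numbers $F_j^-(i)$ are nondecreasing in $j$. It follows that
\[
\Gamma_{2m}^+\le\frac1m\sum_{j=m}^{2n}\Gamma_j^+,\qquad\Gamma_n^-\le\frac1n\sum_{j=m}^{2n}\Gamma_j^-,
\]
and both tend to $0$ in probability as $n\to\infty$ and then $D\to\infty$.

For $2m\le j\le n$, let $X_j^\pm$ be the indicator that the corresponding excursion starts at a time $n-i$ with $D\le i\le n$ and lasts longer than $i$. If it starts at such a time, the conditional mean of $X_j^\pm$ is $F_j^\pm(i)$, and otherwise it is $0$. Different excursions start at different times. By monotonicity in $j$, these conditional means add up to at most $\Gamma_{2m}^+$ for the right excursions, and to at most $\Gamma_n^-$ for the left ones. By the first inequality in \eqref{eq:leng}, all $X_j^\pm$ vanish with high probability.

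If they do and $J_b(2m)\le n$, then the excursion in progress at time $n$ is less than $D$ steps old, so $|S_n-b|\le D$. Thus
\[
\lim_{D\to\infty}\limsup_{n\to\infty}P_0[|S_n-b|>D]\le\delta .
\]
Since $b-\beta_n$ is tight and $\delta$ was arbitrary, (i) follows.
\end{proof}

From now on a prime refers to a second walk, driven by the second family of coins in the same environment. We also write $P_0$ for the joint annealed law.

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
By Lemma \ref{lem:dich}, $Y$ is not positive recurrent. We show that $\beta_m-\beta_m'$ is tight. Fix $\eta>0$, and take $a$ and $z_1$ as in \eqref{eq:null2}. Let $W:=u'_{\beta_m'-R}(\tau_m')$. By Proposition \ref{prop:conc}(a) and Lemma \ref{lem:window} we can choose first $R$ and then $R'$ such that, for large $m$, with probability at least $1-\eta$,
\[
z_1\le\kappa^{R+1}m\le W\le am,\qquad u_x(\tau_m)<\kappa^{R+1}m\quad\text{whenever }|x-\beta_m|>R' .
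\]

Suppose that this holds and that $\beta_m<\beta_m'-R-R'$. The right profile of the first walk from $(\beta_m,m)$ is then less than $W$ at $\beta_m'-R$. By \eqref{eq:dual}, its left profile from $(\beta_m'-R,W)$ reaches $m$. So does the larger profile built from the maps $\tilde B$. On the other hand, the left profile of the second walk from $(\beta_m'-R,W)$ stays below $m$.

We sum over the values $x$ of $\beta_m'$, using \eqref{eq:beta} and the independence of different sites. The probability of the event just described is at most
\[
\sum_{x\in\Z}P_0[\mathcal B_x^+]\;\bE_m^{x_+}\Big[\big(\varphi_{(x-R)_+}-\tilde\varphi_{(x-R)_+}\big)(Z_R);\ T>R,\ z_1\le Z_R\le am\Big],
\]
where $Z$ is the backward process. By \eqref{eq:null2}, a term with $x<R$ is at most $\eta P_0[\beta_m'=x]$. By \eqref{eq:null2} and \eqref{eq:kac}, the terms with $x\ge R$ add up to
\begin{align*}
r\,\bE_m\big[(G-\tilde G)(Y_R);\,T>R,\ z_1\le Y_R\le am\big]&\le\eta\,r\,\bE_m[t(Y_R);T>R]\\
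&\le\eta\,r\,\bE_mT=\eta .
\end{align*}
So $P_0[\beta_m<\beta_m'-R-R']\le3\eta$ for large $m$. By symmetry, $\beta_m-\beta_m'$ is tight. By part (i), $S_n-S_n'$ is tight.

Let $b_n(\omega)$ be the least median of $S_n$ under $P_{0,\omega}$. The symmetrization inequality gives $P_0[|S_n-b_n|>R]\le2P_0[|S_n-S_n'|>R]$, which proves (ii).
\end{proof}

\begin{lemma}\label{lem:betaT}
Suppose that $\hat t_m=o(t_m)$. Let $u>0$ and $N:=\lfloor ut_m\rfloor$. Up to an event of probability $o(1)$, we have $\beta_m<N$ if and only if the left profile from $(N,1)$ reaches $[m,\infty)$ at a site in $[0,N)$. Consequently $\beta_m/t_m\Rightarrow\mathcal E$.
\end{lemma}

\begin{proof}
We use \eqref{eq:cap} and apply Proposition \ref{prop:exp} twice. First, with probability tending to $1$, the process $\hat Y$ avoids $m$ on $[N-k_m,N]$ and equals $1$ somewhere in this interval. The left profile from $(N,1)$ lies between $1$ and $\hat Y$ up to that site. From there on, within $[0,N)$, the two agree until they first reach $[m,\infty)$.

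Second, continue the capped process to the negative sites with immigration. This continuation dominates $\hat Y$, and at a negative site where it equals $1$ we have $\hat Y=0$. So with probability tending to $1$, the process $\hat Y$ dies out without visiting $m$ at a negative site.

This proves the first claim. It gives $P_0[\beta_m<N]=\bP_1[T\le N]+o(1)\to1-e^{-u}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(iii)]
Now $Y$ is positive recurrent. By Proposition \ref{prop:exp}, Lemma \ref{lem:betaT} and part (i), $S_n/t_n\Rightarrow\mathcal E$. By Proposition \ref{prop:conc}(a), $\beta_{2m}-\beta_m$ is tight. Hence $t_{2m}/t_m\to1$, and the monotone sequence $(t_m)$ is slowly varying.

Suppose that $(\beta_m-\beta_m')/t_m\to0$ in probability along a subsequence. Let $u>0$ and $N=\lfloor ut_m\rfloor$. The limit law of $\beta_m/t_m$ is continuous, so Lemma \ref{lem:betaT} gives, along this subsequence,
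\[
\bP[T\le N<T']=P_0[\beta_m<N\le\beta_m']+o(1)\to0 .
\]
By \eqref{eq:exptail} and dominated convergence,
\[
\bE|T-T'|=2\sum_{N\ge0}\bP[T\le N<T']=o(t_m).
\]
This contradicts Theorem \ref{th:two}(ii).

In view of part (i), there is therefore $\delta>0$ such that $P_0[|S_n-S_n'|>2\delta t_n]\ge2\delta$ for all large $n$. For any $b_n(\omega)$, this probability is at most $2P_0[|S_n-b_n|>\delta t_n]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:laws}]
The statement on recurrence follows from Lemma \ref{lem:dich} and Theorem \ref{th:tm}. In cases (ii)--(iv) we have $\hat t_m=o(t_m)$, by Proposition \ref{prop:exp} and Remark \ref{rem:crit}. So $S_n/t_n\Rightarrow\mathcal E$ by Lemma \ref{lem:betaT} and Theorem \ref{th:main}(i). Theorem \ref{th:tm} gives the three assertions.

In case (i), let $\theta$ be as in Proposition \ref{prop:laplace}. We have $P_0[\beta_m=0]\le r\to0$. By \eqref{eq:beta}, \eqref{eq:kac} and Proposition \ref{prop:laplace}(a),
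\[
E_0[\theta^{\beta_m};\beta_m\ge1]=r\,\bE_m\sum_{k<T}\theta^k\chi(Y_k)\to L_+(s).
\]
By \eqref{eq:cap} and Proposition \ref{prop:laplace}(b),
\[
E_0[\theta^{|\beta_m|};\beta_m\le-1]\to L_-(s).
\]
Expanding the series to first order in $s$ gives
\[
L_-(0+)=1-L_+(0+)=\frac{Q(2)(\gamma+2)}{2Q(\gamma+2)}=\frac{(4-\gamma^2)(1+\gamma)}{8\gamma+4}.
\]
So no mass is lost in the limit. Also $L_-(s)\to0$ as $s\to\infty$, so the negative part has no atom at $0$. Since $-\log\theta\sim s\sigma^2/(\log m)^2$, the continuity theorem for Laplace transforms yields $\sigma^2\beta_m/(\log m)^2\Rightarrow\Lambda$. Theorem \ref{th:main}(i) completes the proof.
\end{proof}

\begin{example}
Take cookies of strength 1 with the distribution from the example in \cite{B14}, namely $\mathbb P[M_0\ge k]=(1+\log k)^{-\lambda}$ for $k\ge2$ and $\mathbb P[M_0=1]=0$.

For $\lambda>2$, Assumption \ref{B} holds with exponent $2$ and $c=0$. The walk is localized and has the Kesten--Golosov limit law. For $\lambda<2$ it is not localized at any site determined by the environment, and $\log S_n$ is of order $(\log n)^{1-\lambda/2}$.

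For $\lambda=2$ we have $c=1$, and the answer depends on the strength of the disorder. The walk is localized if and only if $\sigma^2\ge1$. If $\sigma^2=8/3$, then $\gamma=3/2$, the scale is $(\log n)^2$, and $P[\Lambda<0]=35/128$. If $\sigma^2=1/3$, then $S_n/(\log n)^3$ has an exponential limit law.
\end{example}

\begin{thebibliography}{99}

\bibitem{AI} G.~Alsmeyer and A.~Iksanov, \emph{Recurrence and transience of random difference equations in the critical case}, arXiv:2105.04994.

\bibitem{BS} A.-L.~Basdevant and A.~Singh, \emph{On the speed of a cookie random walk}, Probab. Theory Related Fields \textbf{141} (2008), 625--645.

\bibitem{B13} E.~Bauernschubert, \emph{Perturbing transient random walk in a random environment with cookies of maximal strength}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49} (2013), 638--653.

\bibitem{B14} E.~Bauernschubert, \emph{Recurrence and transience of critical branching processes in random environment with immigration and an application to excited random walks}, Adv. in Appl. Probab. \textbf{46} (2014), 687--703; arXiv:1301.5450.

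\bibitem{B15} E.~Bauernschubert, \emph{On the speed of a one-dimensional random walk in a random environment perturbed by cookies of strength one}, arXiv:1501.04013.

\bibitem{BW} I.~Benjamini and D.~B.~Wilson, \emph{Excited random walk}, Electron. Comm. Probab. \textbf{8} (2003), 86--92.

\bibitem{Devulder} A.~Devulder, \emph{Annealed local limit theorem for Sinai's random walk in random environment}, arXiv:2309.13020.

\bibitem{Feller} W.~Feller, \emph{An introduction to probability theory and its applications, Vol.~II}, 2nd ed., Wiley, New York, 1971.

\bibitem{GPS} N.~Gantert, Y.~Peres and Z.~Shi, \emph{The infinite valley for a recurrent random walk in random environment}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{46} (2010), 525--536.

\bibitem{Go84} A.~O.~Golosov, \emph{Localization of random walks in one-dimensional random environments}, Comm. Math. Phys. \textbf{92} (1984), 491--506.

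\bibitem{Go86} A.~O.~Golosov, \emph{On limiting distributions for a random walk in a critical one-dimensional random environment}, Russian Math. Surveys \textbf{41} (1986), 199--200.

\bibitem{IJ} S.~Irons and J.~Jordan, \emph{Critical branching processes in random environment with immigration and an application to randomised reproducing graphs}, arXiv:2607.02019.

\bibitem{Kesten} H.~Kesten, \emph{The limit distribution of Sinai's random walk in random environment}, Physica A \textbf{138} (1986), 299--309.

\bibitem{KKS} H.~Kesten, M.~V.~Kozlov and F.~Spitzer, \emph{A limit law for random walk in a random environment}, Compositio Math. \textbf{30} (1975), 145--168.

\bibitem{KZ} E.~Kosygina and M.~P.~W.~Zerner, \emph{Excited random walks: results, methods, open problems}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{8} (2013), 105--157.

\bibitem{Lamperti} J.~Lamperti, \emph{Criteria for the recurrence or transience of stochastic process. I}, J. Math. Anal. Appl. \textbf{1} (1960), 314--330.

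\bibitem{MW} M.~V.~Menshikov and A.~R.~Wade, \emph{Logarithmic speeds for one-dimensional perturbed random walk in random environment}, arXiv:math/0608697.

\bibitem{Sinai} Ya.~G.~Sinai, \emph{The limiting behavior of a one-dimensional random walk in a random medium}, Theory Probab. Appl. \textbf{27} (1982), 256--268.

\bibitem{Toth} B.~T\'oth, \emph{The ``true'' self-avoiding walk with bond repulsion on $\Z$: limit theorems}, Ann. Probab. \textbf{23} (1995), 1523--1556.

\bibitem{TW} B.~T\'oth and W.~Werner, \emph{Tied favourite edges for simple random walk}, Combin. Probab. Comput. \textbf{6} (1997), 359--369.

\bibitem{Z05} M.~P.~W.~Zerner, \emph{Multi-excited random walks on integers}, Probab. Theory Related Fields \textbf{133} (2005), 98--122.

\bibitem{Z18} M.~P.~W.~Zerner, \emph{Recurrence and transience of contractive autoregressive processes and related Markov chains}, Electron. J. Probab. \textbf{23} (2018); arXiv:1608.01394.

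\end{thebibliography}

\end{document}
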